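\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Stability of Singular Spectral Types]{Stability of Singular Spectral Types:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kiselev, Last, and Simon that a
power-decaying perturbation of a half-line Schr\"odinger operator, continuum or
discrete, preserves a subordinate solution and its exponent $\beta>0$. One
weighted estimate handles all solutions at once, and the background potential
need not be bounded. An example shows that the required decay is optimal, and
that at $\beta=0$ stability can fail at individual energies.
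\end{abstract}
\maketitle

\section{Introduction}\label{s1}

This note concerns the half-line Schr\"odinger equation, in its continuum form
\begin{equation}\label{1.1}
-u''(x)+V(x)u(x)=\lambda u(x),\qquad x\ge0,
\end{equation}
and in its discrete form
\begin{equation}\label{1.2}
u(n+1)+u(n-1)+V(n)u(n)=\lambda u(n),\qquad n\ge1.
\end{equation}
Energies and potentials are real. Continuum potentials are locally integrable
and limit point at infinity. We use continuum notation for both equations; in
the discrete case $x,y$ are integers and integrals are sums. The boundary
condition $u(0)\cos\theta+u'(0)\sin\theta=0$, with $u(1)$ replacing $u'(0)$ for
\eqref{1.2}, gives a self-adjoint operator with spectral measure $\rho_\theta$.
Put
\[
\|f\|_L^2=\int_0^L\abs{f(x)}^2\,dx,
\]
interpolated linearly between integer $L$ in the discrete case.

\smallskip
\noindent{\bf Definition (Gilbert--Pearson \cite{GP}).} A nonzero solution
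$\varphi_-$ is subordinate if $\|\varphi_-\|_L/\|\varphi_+\|_L\to0$ as
$L\to\infty$ for some other solution $\varphi_+$.

\smallskip
In that case $\|c\varphi_++d\varphi_-\|_L\sim\abs{c}\,\|\varphi_+\|_L$ for
$c\neq0$. So $\varphi_-$ is unique up to a factor, and any solution independent
of it can serve as $\varphi_+$. The real line splits into three sets: $P(V)$,
where there is a nonzero $L^2$ solution; $S(V)$, where there is a subordinate
solution which is not in $L^2$; and $A(V)$, where there is no subordinate
solution. They carry the point, singular continuous, and absolutely continuous
parts of every $\rho_\theta$ \cite{GP,KP}.

\smallskip
\noindent{\bf Definition (Kiselev--Last--Simon \cite{KLS}).} For
$\lambda\in S(V)$, let
\[
\beta(\lambda,V)=\liminf_{L\to\infty}
\frac{\ln\|\varphi_-\|_L}{\ln\|\varphi_+\|_L}\in[0,1].
\]
An energy is regular if some nonzero solution $\varphi$ has
$\|\varphi\|_L=O(L^{1/2+\veps})$ for every $\veps>0$.

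\smallskip
The exponent does not depend on the choice of $\varphi_\pm$. At a regular
energy, a subordinate solution obeys the same $O(L^{1/2+\veps})$ bound. We also
set $\beta=0$ on $P(V)$ and $\beta=1$ on $A(V)$. By work of Jitomirskaya and Last
\cite{JL}, the Hausdorff dimension of $\rho_\theta$ is governed by
$2\beta/(1+\beta)$.

Del Rio, Simon, and Stolz \cite{DRSS} observed that spectral types, taken over
all boundary conditions together, survive compactly supported perturbations.
Kiselev, Last, and Simon extended this to decaying perturbations. Our purpose is
to give a short proof of their main result.

\begin{theorem}\label{T1.1}
Let $\lambda\in S(V_0)$ be regular, with $\beta=\beta(\lambda,V_0)>0$. Suppose
that
\begin{equation}\label{1.3}
\abs{W(x)}\le C(1+x)^{-\eta}
\end{equation}
for some $\eta>1/\beta$. Then $\lambda\in S(V_0+W)$, it is regular for $V_0+W$,
and $\beta(\lambda,V_0+W)=\beta$. In fact, if $\varphi_-$ is the subordinate
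solution for $V_0$, then for every solution $\varphi$ for $V_0$ there is a
solution $\psi$ for $V_0+W$ with
\begin{equation}\label{1.4}
\|\psi-\varphi\|_L=o(\|\varphi_-\|_L)\qquad\text{as }L\to\infty.
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1. This contains Theorem~4.1 of \cite{KLS}, and hence the
fixed-energy assertions of their Theorems~1.10 and 1.11 for $\beta>0$. All such
references are to the October 2001 arXiv version.

\smallskip
2. In \cite{KLS}, $V_0$ is assumed bounded in the continuum case. We do not need
this. Also, the error in \eqref{1.4} is small relative to the subordinate
solution even when $\varphi$ is not subordinate.

\medskip
The spectral consequences follow in the usual way. A measure is called
one-dimensional if it gives no weight to sets of Hausdorff dimension less than
one, and zero-dimensional if it is carried by a set of dimension zero.

\begin{theorem}\label{T1.2}
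Let $V_0$ be bounded in the continuum case, and let $I$ be a Borel set.
\begin{enumerate}
\item[(i)] Suppose \eqref{1.3} holds for some $\eta>1$. If $\rho_\theta|_I$ is
one-dimensional for a.e.~$\theta$ for $V_0$, then it is so for $V_0+W$.
\item[(ii)] Suppose \eqref{1.3} holds for every $\eta$, with $C=C_\eta$. Then
$\beta(\lambda,V_0+W)=\beta(\lambda,V_0)$ for Lebesgue a.e.~$\lambda$. If
$\rho_\theta|_I$ is zero-dimensional for a.e.~$\theta$ for $V_0$, then it is so
for $V_0+W$.
\end{enumerate}
\end{theorem}

Theorem~1.11 of \cite{KLS} has one more clause. Under the hypothesis of (ii), it
asserts that $\beta(\lambda,V_0+W)=0$ at \emph{every} regular $\lambda\in S(V_0)$
with $\beta(\lambda,V_0)=0$. We obtain this only for almost every such $\lambda$,
because the assertion for every $\lambda$ is false. The argument in \cite{KLS}
exchanges the two potentials, which requires the perturbed equation to have a
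subordinate solution, and it may have none.

\begin{theorem}\label{T1.3}
Let $0\le\beta_0\le1$. In both the continuum and the discrete case, there are
bounded $V_0$ and $W$ such that $0\in S(V_0)$ is regular,
$\beta(0,V_0)=\beta_0$, and
\[
\abs{W(x)}\le
\begin{cases}
C(1+x)^{-1/\beta_0}&\text{if }\beta_0>0,\\
Ce^{-cx}\text{ for some }c>0&\text{if }\beta_0=0,
\end{cases}
\]
but $0\in A(V_0+W)$.
\end{theorem}

In particular, Theorem~\ref{T1.1} fails at $\eta=1/\beta$. Our method also gives
the result of \cite{KLS} on point spectrum, their Theorem~1.7, in a few lines.

\begin{theorem}\label{T1.4}
Suppose that at energy $\lambda$, $V_0$ has a bounded nonzero $L^2$ solution
$\varphi_-$. Let $\varphi_+$ be an independent solution and let
$F(x)=(1+x)\sup_{y\le x}\abs{\varphi_+(y)}$. If $\int\abs{W}F<\infty$, then
$\lambda\in P(V_0+W)$.
\end{theorem}

The proof of Theorem~\ref{T1.1} in \cite{KLS} passes to a $2\times2$ system and
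establishes a Levinson-type theorem with two weights, using separate
constructions for the two solutions. Its hypotheses are checked by integration by
parts. Upper and lower power bounds on $\|\varphi_\pm\|_L$ then serve to compare
norms, and the lower bounds are where $V_0$ must be bounded. The later treatments
known to us follow the same scheme: see Bazao, Carvalho, and de Oliveira
\cite{BCO} for the discrete case and Breuer and Last \cite{BL} for random
perturbations.

We keep to the scalar equation and use $a(x)=1+\|\varphi_-\|_x$ as the weight, in
place of powers of $x$. Dividing $\varphi_\pm$ by suitable powers of $a$ puts them
in $L^2$. A single pointwise bound on the Volterra kernel then gives
$(\psi-\varphi)/a\in L^2$ for every $\varphi$, and this implies \eqref{1.4}. No
system, integration by parts, or lower power bound is needed.

The tools themselves are old. The iteration is the classical construction of Jost
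solutions \cite[Section~XI.8]{RS3}, and its kernel also appears in \cite{KLS}.
Estimating that kernel by truncated norms goes back to \cite{GP,JL}. The two facts
about integrals that we use are forms of the Abel--Dini theorem and of Kronecker's
lemma \cite{Kn}, and we prove them where they occur. What we add is the choice of
weight and the resulting estimate.

Section~\ref{s2} contains the iteration, and Section~\ref{s3} applies it to point
spectrum. Theorems~\ref{T1.1} and \ref{T1.2} are proved in Section~\ref{s4}, and
Theorem~\ref{T1.3} in the Appendix. The whole proof of Theorem~\ref{T1.1} consists
of Lemma~\ref{L2.1} and the first proof in Section~\ref{s4}.

\section{An Iteration Lemma}\label{s2}

Fix $\lambda$ and independent solutions $\varphi_\pm$ for $V_0$, and put
\[
G(x,y)=\varphi_-(x)\varphi_+(y)-\varphi_+(x)\varphi_-(y).
\]
Scale $\varphi_+$ so that the Wronskian, $\partial_yG(x,y)|_{y=x}$ or $G(n+1,n)$,
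equals $1$. If $\varphi_\pm g$ are integrable near infinity, then
$u(x)=\int_x^\infty G(x,y)g(y)\,dy$ solves \eqref{1.1} or \eqref{1.2} for $V_0$
with $-g$ added on the right. This is the variation of constants formula.

\begin{lemma}\label{L2.1}
Let $k,\ell\ge0$ be locally bounded measurable functions with
\begin{equation}\label{2.1}
\abs{\varphi_-(x)\varphi_+(y)}+\abs{\varphi_+(x)\varphi_-(y)}\le k(x)\ell(y)
\qquad\text{for }x\le y.
\end{equation}
Let $\varphi$ be a nonzero solution for $V_0$ with
\begin{equation}\label{2.2}
\int_0^\infty\ell\,\abs{W}\,(k+\abs{\varphi})<\infty.
\end{equation}
Then there is a nonzero solution $\psi$ for $V_0+W$ with
$\abs{\psi(x)-\varphi(x)}\le k(x)$ for all large $x$.
\end{lemma}

\begin{proof}
Choose $x_0$ so that the part of \eqref{2.2} beyond $x_0$ is at most $\frac12$.
For $x\ge x_0$ define
\[
(Tf)(x)=\int_x^\infty G(x,y)W(y)f(y)\,dy.
\]
By \eqref{2.1}, $\abs{f}\le k+\abs{\varphi}$ implies $\abs{Tf}\le k/2$. Hence
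$\abs{T^n\varphi}\le2^{-n}k$ for $n\ge1$. The sum $\psi=\sum_{n\ge0}T^n\varphi$
therefore obeys $\abs{\psi-\varphi}\le k$ and, by dominated convergence,
$\psi=\varphi+T\psi$. In particular $\psi\neq0$.

Fixing $x$ in \eqref{2.1} shows that $\varphi_\pm=O(\ell)$, so $\varphi_\pm W\psi$
are integrable near infinity. Thus $\psi$ solves the equation for $V_0+W$ beyond
$x_0$, and we continue it to the left as a solution.
\end{proof}

\section{Point Spectrum}\label{s3}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
For $x\le y$ we have $\abs{\varphi_+(y)}\le F(y)$ and
$\abs{\varphi_+(x)}\le F(y)/(1+x)$. So \eqref{2.1} holds with
\[
k=\abs{\varphi_-}+(1+x)^{-1},\qquad \ell=(1+\|\varphi_-\|_\infty)F.
\]
Since $k$ is bounded, \eqref{2.2} holds for $\varphi=\varphi_-$. Since $k\in L^2$,
the solution given by Lemma~\ref{L2.1} is in $L^2$.
\end{proof}

\section{Power Law Decay}\label{s4}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
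Let $a(x)=1+\|\varphi_-\|_x$, which increases to infinity. Pick $q$ with
$1/\beta<q<\eta$, and then $s>1$ so close to $1$ that $p=qs$ obeys
$2p+s-1<2\eta$. Note that $p>s$. The definition of $\beta$ gives the first bound
below, and regularity together with \eqref{1.3} gives the second:
\begin{equation}\label{4.1}
1+\|\varphi_+\|_x\le Ca(x)^q,\qquad \abs{W(x)}\,a(x)^{2p+s-1}\le C.
\end{equation}

For any $f\in L^2_{\mathrm{loc}}$, the substitution $t=\|f\|_x^2$ yields
\begin{equation}\label{4.2}
\int_0^\infty\frac{\abs{f(x)}^2}{(1+\|f\|_x)^{2s}}\,dx
\le\int_0^\infty\frac{dt}{(1+\sqrt t\,)^{2s}}<\infty.
\end{equation}
(For sums, the $n$th term is at most the $t$-integral from $\|f\|_{n-1}^2$ to
$\|f\|_n^2$.) Taking $f=\varphi_\pm$ and using \eqref{4.1}, we find that
\[
h=\frac{\abs{\varphi_-}}{a^s}+\frac{\abs{\varphi_+}}{a^p}\in L^2.
\]

We have $\abs{\varphi_-}\le a^sh$ and $\abs{\varphi_+}\le a^ph$. Since $a$ is
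increasing and $1<s<p$, for $x\le y$ each product in \eqref{2.1} is at most
\[
a(x)^sa(y)^p\,h(x)h(y)\le a(x)h(x)\cdot a(y)^{p+s-1}h(y).
\]
So \eqref{2.1} holds with $k=ah$ and $\ell=2a^{p+s-1}h$. Every solution $\varphi$
for $V_0$ has $k+\abs{\varphi}\le Ca^ph$, and so by \eqref{4.1},
\[
\ell\,\abs{W}\,(k+\abs{\varphi})\le C\abs{W}a^{2p+s-1}h^2\le Ch^2\in L^1.
\]
Lemma~\ref{L2.1} now gives a solution $\psi$ with $\abs{\psi-\varphi}\le ah$ for
large $x$. Hence
\[
\frac{\|\psi-\varphi\|_L^2}{a(L)^2}\le\frac{C}{a(L)^2}
+\int_0^L\Bigl(\frac{a(x)}{a(L)}\Bigr)^2h(x)^2\,dx\longrightarrow0
\]
by dominated convergence. This is \eqref{1.4}. (In the discrete case integer $L$
suffice, since a ratio of two interpolated norms is monotone between consecutive
integers.)

Let $\psi_\pm$ correspond to $\varphi_\pm$. By \eqref{1.4} and the subordinacy of
$\varphi_-$,
\[
\|\psi_-\|_L\sim\|\varphi_-\|_L,\qquad \|\psi_+\|_L\sim\|\varphi_+\|_L.
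\]
Thus $\psi_-$ is subordinate, is not in $L^2$, and obeys the regularity bound.
The logarithms of the norms tend to infinity and change by $o(1)$, so $\beta$ is
unchanged.
\end{proof}

To pass to spectral measures we use the following standard facts, none of which
entered above. Potentials are now bounded in the continuum case.

\begin{enumerate}
\item[(a)] A Borel set is $\rho_\theta$-null for a.e.~$\theta$ if and only if it
is Lebesgue null (spectral averaging \cite{van}).
\item[(b)] For each $\theta$, $\rho_\theta$-a.e.\ energy is regular
\cite{Ber,ssg}. By (a), so is Lebesgue a.e.\ energy.
\item[(c)] If $W\in L^1$, then $A(V_0)$ and $A(V_0+W)$ differ by a Lebesgue null
set. Indeed, they are essential supports of the absolutely continuous parts
\cite{GP,KP}, and these parts are unitarily equivalent by trace class scattering
theory \cite[Section~XI.3]{RS3}.
\item[(d)] For $0<\alpha<1$, the restriction of $\rho_\theta$ to
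$\{\beta>\alpha/(2-\alpha)\}$ vanishes on sets of zero $\alpha$-dimensional
Hausdorff measure, while its restriction to $\{\beta<\alpha/(2-\alpha)\}$ is
carried by such a set \cite{JL,GP}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Assume \eqref{1.3} with $\eta>1$. By (b) and (c), almost every $\lambda$ is
regular for both potentials and lies in both or neither of $A(V_0)$ and
$A(V_0+W)$. For such $\lambda$, if one of the two exponents exceeds $1/\eta$, then
they are equal. This is clear if $\lambda\in A(V_0)$. Otherwise it is
Theorem~\ref{T1.1}, applied to $V_0$ and $W$ or to $V_0+W$ and $-W$.

So the set $\{\beta=1\}$ is preserved up to a null set. If \eqref{1.3} holds for
$\eta=2,3,\dots$, the two exponents agree almost everywhere. Finally, by (d) and
(a), $\rho_\theta|_I$ is one-dimensional for a.e.~$\theta$ exactly when $\beta=1$
Lebesgue a.e.\ on $I$, and zero-dimensional for a.e.~$\theta$ exactly when
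$\beta=0$ Lebesgue a.e.\ on $I$.
\end{proof}

\section{Appendix: Loss of Subordinacy}\label{s5}

Here we prove Theorem~\ref{T1.3}. The idea is that a tiny change of the potential,
made where the transfer matrix is large, produces a shear of order one.

Take $\lambda=0$, and let transfer matrices act on the data $(u'(x),u(x))$ or
$(u(n+1),u(n))$. A \emph{cell} is a potential on a finite interval. We need cells
whose transfer matrices are, up to sign,
\[
D_r=\diag(r,1/r)\quad(r=\tfrac12,1,2),\qquad
E_w=\begin{pmatrix}1&w\\0&1\end{pmatrix}\quad(w>0\text{ small}),
\]
where the $E_w$ cell differs from the $D_1$ cell by $O(w)$ in the sup norm.

In the discrete case, three consecutive sites with values $r,\,1/r,\,r-w$ have
transfer matrix $\left(\begin{smallmatrix}r&w/r\\0&1/r\end{smallmatrix}\right)$.
This supplies all the cells.

In the continuum case, the value $-1$ on an interval of length $\pi/2$, followed
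by $-r^2$ on one of length $\pi/(2r)$, gives $-D_r$. For $E_w$, fix a nonzero
$\chi\ge0$ in $C_c^\infty(0,\pi)$, let $f=(1+t\chi)\sin x$ for small $t>0$, and
use the potential $f''/f=-1+O(t)$ on $[0,\pi]$. One solution is $f$. By reduction
of order, the solution equal to $\cos x$ near $0$ equals $\cos x+w\sin x$ near
$\pi$, where
\[
w=\int_0^\pi\bigl(\sin^{-2}x-f(x)^{-2}\bigr)\,dx=ct+O(t^2),\qquad c>0.
\]
So the transfer matrix is $-E_w$, and every small $w>0$ occurs with $t=O(w)$.

These cells are uniformly bounded, and their lengths are bounded above and below.
Hence the $L^2$ norm of a solution over a cell is uniformly comparable to the
length of its data vector at the left end.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Starting from a large integer $N_1$, define
\[
m_j=\begin{cases}\lceil\beta_0^{-1}\log_4N_j\rceil&\text{if }\beta_0>0,\\
N_j&\text{if }\beta_0=0,\end{cases}
\qquad N_{j+1}=2(N_j+4^{m_j}).
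\]
Build a potential $V$ by laying cells end to end. Right after cell number $N_j$
comes the $j$th \emph{block}: $m_j$ cells $D_{1/2}$, one central cell $D_1$, and
$m_j$ cells $D_2$. All cells outside the blocks are $D_1$; call them
\emph{plain}. The $j$th block has $O(N_j)$ cells and ends by cell number
$N_{j+1}/2$. Also $\sum_{i<j}4^{m_i}\le N_j$.

Obtain $V_0$ from $V$ by replacing the central cell of the $j$th block with $E_w$,
$w=4^{-m_j}$, for every $j$. That cell is at distance $\asymp N_j$ from the
origin, so $W=V-V_0$ has the stated decay.

For $V$, each block has transfer matrix $\pm1$. So for any fixed nonzero solution
$\psi$, each plain cell contributes $\asymp1$ to $\|\psi\|_L^2$, and the $i$th
block contributes $O(4^{m_i})$. If $L$ is the right end of cell $N_j$, it follows
that $\|\psi\|_L^2\asymp L$. No solution can then be subordinate, so $0\in A(V)$.

For $V_0$, the $j$th block has transfer matrix
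\[
\pm D_2^{m_j}E_{4^{-m_j}}D_2^{-m_j}=\pm\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Let $\varphi_-$ and $\varphi_+$ have initial data $(1,0)$ and $(0,1)$. On the
plain cells between blocks $j$ and $j+1$, their data are $\pm(1,0)$ and
$\pm(j,1)$. Inside block $j$, their data have lengths $2^{-i}$ and $O(j)+2^i$,
where $i$ runs from $0$ up to $m_j$ and back.

Suppose $L$ lies in a cell whose number is in $(N_j,N_{j+1}]$. Then a fixed
positive fraction of the cells up to $L$ are plain and come after block $j-1$.
Therefore
\[
\|\varphi_-\|_L^2\asymp L,\qquad
c(j-1)^2L\le\|\varphi_+\|_L^2\le C(j^2L+4^{m_j}).
\]
So $\varphi_-$ is subordinate, and $0\in S(V_0)$ is regular. At the end of block
$j$ we also have $L\asymp N_j$ and $\|\varphi_+\|_L^2\ge c\,4^{m_j}$. Since
$j=O(\ln L)$, the choice of $m_j$ gives
\[
\limsup_{L\to\infty}\frac{\ln\|\varphi_+\|_L^2}{\ln L}=\frac1{\beta_0},
\]
with $1/0=\infty$. Hence $\beta(0,V_0)=\beta_0$.
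\end{proof}

\end{document}
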